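\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{thmone}{Theorem~\ref{thm:main}}
\newtheorem*{thmtwo}{Theorem~\ref{thm:two}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Short Proof That There Are No Super-Maximal Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cholak, Downey, Greenberg and Turetsky proved that two disjoint c.e.\ sets $A$ and $B$ with coinfinite union always have a separator of c.e.\ degree that differs infinitely from both $A$ and $\overline{B}$. Their proof makes three successive attempts at the separator. We give a short proof in which one attempt suffices, provided that the enumerations of $A$ and $B$ are suitably chosen beforehand. We also shorten their proof that $\{\mathbf{c},\mathbf{0}'\}$ is a separating spectrum for each c.e.\ degree $\mathbf{c}$.
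\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the c.e.\ degrees of members of $\Pi^0_1$ classes. A nonempty $\Pi^0_1$ class in Cantor space always has a member of c.e.\ degree, for instance its leftmost path (see Jockusch and Soare \cite{JS}). Csima, Downey and Ng \cite{CDN} determined which collections of c.e.\ degrees can occur: they are those of the form $\{\deg_T(W_e) : e\in S\}$ with $S$ a $\Sigma^0_3$ set.

Much less is known about separating classes. Given disjoint c.e.\ sets $A$ and $B$, a \emph{separator} is a set $X$ with $A\subseteq X\subseteq\overline{B}$. The \emph{separating spectrum} of the pair is the collection of c.e.\ degrees that contain a separator. We call the numbers outside $A\cup B$ \emph{holes}, so that a separator is determined by the holes it contains.

The separators $A$ and $\overline{B}$ have c.e.\ degree, and so do their finite variants. Looking for pairs with a small spectrum, Cholak, Downey, Greenberg and Turetsky considered whether these could be the only ones.

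\begin{definition}[\cite{CDGT}]
A pair $A,B$ of disjoint c.e.\ sets is \emph{super-maximal} if it has infinitely many holes, and each of its separators of c.e.\ degree is a finite variant of $A$ or of $\overline{B}$.
\end{definition}

They showed that there is no such pair. Their argument builds a separator and, if this fails, uses the failure to speed up the enumerations and build a second one. If that also fails, it speeds up again and builds a third. Each later construction is verified by comparing it with the earlier ones, across the different time scales.

\subsection{Results}
Our main contribution is a simpler proof of this theorem. For a separator $X$, the set $X\setminus A$ consists of the holes in $X$, and $\overline{B}\setminus X$ consists of the holes outside $X$. So the theorem can be stated as follows.

\begin{theorem}[\cite{CDGT}]\label{thm:main}
Disjoint c.e.\ sets with infinitely many holes have a separator of c.e.\ degree that contains infinitely many holes and omits infinitely many holes. That is, no pair is super-maximal.
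\end{theorem}

The new idea is to identify what a failed attempt reveals, in terms that mention no construction. Call an enumeration of $A$ \emph{fast} if, for almost every hole $n$, it has settled below $n$ by stage $n$. We give a construction which can fail to put infinitely many holes into $X$ only if \emph{$A$ has a fast enumeration, but the enumeration being used is not fast}. The same holds for $B$ and the holes outside $X$. It is therefore enough to use fast enumerations whenever they exist. This choice is the only nonuniform step, and it replaces the second and third attempts and the comparisons between them.

Several ingredients come from \cite{CDGT}: requirements that alternately ask for a hole in $X$ and a hole outside $X$; revising $X$ only from a point where an enumeration has contradicted it; and extracting a speedup from a requirement that fails. Our ``requests'' do the job of the moving intervals used there. The proof that $X$ has c.e.\ degree is the usual one for leftmost paths, and fastness is modelled on Dekker's true stages \cite{Dek}. No result of these papers is assumed.

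In \S\ref{sec:two} we also reprove the theorem of \cite{CDGT} on spectra with two degrees.

\begin{theorem}[\cite{CDGT}]\label{thm:two}
Each c.e.\ degree $\mathbf{c}$ admits a pair of disjoint c.e.\ sets, with infinitely many holes, whose separating spectrum is $\{\mathbf{c},\mathbf{0}'\}$.
\end{theorem}

Here the gain is more modest. The strategy is the original one, and only the bookkeeping is simpler.

\section{One Attempt Suffices}\label{sec:main}

We identify sets with their characteristic sequences, and write $X\uhr n$ for the first $n$ bits of $X$. An \emph{enumeration} of a c.e.\ set $D$ is a computable sequence of finite sets $D_0\subseteq D_1\subseteq\cdots$ with union $D$.

\begin{thmone}
Disjoint c.e.\ sets with infinitely many holes have a separator of c.e.\ degree that contains infinitely many holes and omits infinitely many holes.
\end{thmone}

\begin{proof}
Let $A$ and $B$ be the given sets. An enumeration $(D_s)$ of $D\in\{A,B\}$ is \emph{fast} if $D_n\uhr n=D\uhr n$ for all but finitely many holes $n$. Fix enumerations $(A_s)$ and $(B_s)$, in each case choosing a fast one if there is one.

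It suffices to build a separator $X$ of c.e.\ degree meeting, for every $j$, the requirement
\begin{itemize}
\item[$R_j$:] There is a hole $x\ge j$ with $X(x)\equiv j \pmod 2$.
\end{itemize}

\smallskip

{\em Construction:} A binary string is \emph{consistent at stage $s$} if, on its domain, it is $1$ on $A_s$ and $0$ on $B_s$. At stage $s$ we define such a string $\sigma_s$ of length $s+1$, starting from the empty string $\sigma_{-1}$.

For $n\le s$, say that $R_j$ \emph{requests $n$ at stage $s$} if there is no $x\in[j,n)$ with
\[
x\notin A_s\cup B_s \quad\text{and}\quad \sigma_s(x)\equiv j \pmod 2 .
\]
This depends on $\sigma_s$ only through $\sigma_s\uhr n$. Note that $R_n$ requests $n$ at every stage $s\ge n$.

At stage $s$, keep the longest initial segment of $\sigma_{s-1}$ that is consistent at stage $s$. Then \emph{write} the remaining bits of $\sigma_s$ from left to right. Bit $n$ is written as $1$ if $n\in A_s$, and as $0$ if $n\in B_s$. Otherwise it is written as $j\bmod 2$, for the least $j$ such that $R_j$ has requested $n$ at \emph{some} stage $t$ with $n\le t\le s$.

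\smallskip

{\em Verification:}

\begin{claim}
The strings $\sigma_s$ converge to a separator $X$ of c.e.\ degree.
\end{claim}

\begin{proof}
Say that a string \emph{appears} at stage $s$ if it is an initial segment of $\sigma_s$, and is \emph{abandoned} at stage $s$ if it appears at stage $s-1$ but not at stage $s$. An abandoned string is inconsistent from that stage on, so it never appears again. As there are finitely many strings of length $n$, the sequence $\sigma_s\uhr n$ is eventually constant. The limit $X$ is a separator, since $\sigma_s$ is consistent at stage $s$.

Let $V$ be the c.e.\ set of strings that are ever abandoned. Then $X\le_T V$, because $X\uhr n$ is the only string of length $n$ that appears at some stage and is not in $V$. Also $V\le_T X$, because no string of length $n$ is abandoned after the first stage at which $X\uhr n$ appears.
\end{proof}

\begin{claim}
Every requirement is met.
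\end{claim}

\begin{proof}
Suppose that $j$ is least such that $R_j$ fails. We take $j$ to be odd; for even $j$, exchange $A$ with $B$ and $1$ with $0$ in what follows. Thus $X$ agrees with $A$ on $[j,\infty)$. It follows that $R_j$ requests any given $n$ once $\sigma_s\uhr n$ and $A_s\uhr n$ have reached their limits. So
\[
g(n)=\text{the first stage $s\ge n$ at which $R_j$ requests $n$}
\]
defines a total computable function.

For each $i<j$, fix a hole $x_i$ witnessing $R_i$. Choose $N$ larger than $j$ and all the $x_i$, such that $A_N\uhr j=A\uhr j$, and $\sigma_t(x_i)=X(x_i)$ for all $i<j$ and $t\ge N$. Then no $R_i$ with $i<j$ ever requests a number $n\ge N$.

Let $n\ge N$ be a hole, and let $s=g(n)$. From stage $s$ on, bit $n$ can only be written as $1$. Since $X(n)=0$, it is not written at any stage $t\ge s$. This has two consequences. First, $s>n$, because bit $n$ is written at stage $n$. Second, every stage $t\ge s$ keeps the first $n+1$ bits, so both $\sigma_{s-1}$ and $\sigma_s$ extend $X\uhr n$.

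In particular, $\sigma_{s-1}$ and $\sigma_s$ agree with $A$ on $[j,n)$. Hence for $t\in\{s-1,s\}$,
\[
R_j \text{ requests $n$ at stage $t$} \iff A\cap[j,n)\subseteq A_t .
\]
By the definition of $s$, this holds for $t=s$ and fails for $t=s-1\ge n$. Since $A_s\uhr j=A\uhr j$, we conclude that
\[
A_n\uhr n\ \ne\ A\uhr n\ =\ A_{g(n)}\uhr n \qquad\text{for every hole } n\ge N.
\]
There are infinitely many holes, so the inequality shows that $(A_t)$ is not fast. The equality shows that $A'_t=\bigcup_{m\le t}A_{g(m)}$ is a fast enumeration of $A$. This contradicts our choice of $(A_t)$.
\end{proof}

The two claims prove the theorem.
\end{proof}

Both reductions between $X$ and $V$ have computably bounded use, so $X$ is even weak truth table equivalent to a c.e.\ set.

\section{Spectra with Two Degrees}\label{sec:two}

As in \cite{CDGT}, we code a set of degree $\mathbf{c}$ into $B$, and we code the halting set $K$ by putting into $A$ numbers that a potential separator omits. The coding locations are recomputed at each stage, so no auxiliary operators or lasting restraints are needed.

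\begin{thmtwo}
Each c.e.\ degree $\mathbf{c}$ admits a pair of disjoint c.e.\ sets, with infinitely many holes, whose separating spectrum is $\{\mathbf{c},\mathbf{0}'\}$.
\end{thmtwo}

\begin{proof}
Fix a c.e.\ set $C\in\mathbf{c}$, and let $K^*=\{\seq{e,m}: e\in\w,\ m\in K\}$. Enumerate $C$ and $K^*$ together, without repetitions, so that at each stage one number enters one of them. Let $(\Phi_e,W_e)$ list all pairs of a Turing functional and a c.e.\ set. As usual, $\Phi_e^{W_e}(x)[s]$ can converge only if $x<s$. Partition $\w$ into consecutive intervals $I_0,I_1,\dots$ with $|I_n|=2n+2$.

\smallskip

{\em Construction:} Let $A_s$ and $B_s$ consist of the numbers enumerated before stage $s$. The \emph{candidate} of $k=\seq{e,m}$ at stage $s$ is the least $x\in\bigcup_{n>k}I_n$ such that $x\notin B_s$ and $\Phi_e^{W_e}(x)[s]=0$, if there is one. At stage $s$:
\begin{itemize}
\item If $k$ enters $K^*$ and has a candidate, put that candidate into $A$.
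\item If $n$ enters $C$, put into $B$ the least element of $I_n$ that is neither in $A_s$ nor currently a candidate.
\end{itemize}

\smallskip

{\em Verification:} Only the numbers $k<n$ can have candidates in $I_n$. Each has at most one candidate at a time, and puts at most one number into $A$. So the second instruction excludes at most $2n$ elements of $I_n$, and can be carried out. Likewise $|I_n\cap(A\cup B)|\le n+1$, so every $I_n$ contains a hole. The instructions keep $A$ and $B$ disjoint. Finally, $B$ meets $I_n$ exactly when $n\in C$, and then in a single point which the construction finds. So $B\equiv_T C$.

Let $Z$ be a separator of c.e.\ degree. If $Z$ omits only finitely many holes, then it is a finite variant of $\overline{B}$ and has degree $\mathbf{c}$. Suppose that $Z$ omits infinitely many holes, and fix $e$ with $Z=\Phi_e^{W_e}$ and $W_e\equiv_T Z$. We show that $K\le_T W_e$.

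Given $m$, let $k=\seq{e,m}$. Use $W_e$ to search for a stage $s$ at which $k$ has a candidate $x$, and all the computations $\Phi_e^{W_e}(y)[s]$ for $y\le x$ converge with $W_e$-correct use. The search succeeds, because the least element of $\bigcup_{n>k}I_n$ outside $Z\cup B$ has this property at all large stages. The computations found are permanent, and no current candidate is put into $B$. So by induction, $x$ is the candidate of $k$ at every stage from $s$ on. Since $x\notin Z$ and $A\subseteq Z$, the number $k$ does not enter $K^*$ at any of these stages. Thus $m\in K$ if and only if $k$ entered $K^*$ before stage $s$.

So $Z$ has degree $\mathbf{0}'$ in this case. The two cases are realized by $\overline{B}$ and $A$ respectively.
\end{proof}

\end{document}
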